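\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lP}{\mathbb{P}}
\newcommand{\lL}{\mathbb{L}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hH}{\hat{H}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

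\begin{document}
\title[Cremona transformations and K3 surfaces of higher degree]{Cremona transformations and Fourier--Mukai partners of K3 surfaces of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassett and Lai found a Cremona transformation of $\lP^4$ that trades a general K3 surface of degree $12$ for its Fourier--Mukai partner. We obtain such transformations of $\lP^4$ for very general K3 surfaces of degrees $20$ and $42$, and deduce that in these degrees the class of the affine line kills the difference of the partners. For every K3 surface of Picard number one and degree $8k-4$, $k\geq2$, we construct a Cremona transformation of $\lP^{4k-1}$ identifying, in codimension one, the blowups along the surface and along a non-isomorphic partner. In Picard number at least five, every partner comes from a Cremona transformation, provided at most one prime divides all the numbers $D^2/2$.
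\end{abstract}

\maketitle

\section*{Introduction}
A birational automorphism of complex projective space contracts finitely many hypersurfaces, and its inverse contracts equally many. The two lists need not agree up to birational equivalence. Hassett and Lai \cite{HL18} showed that they can differ by a pair of derived equivalent K3 surfaces: there is a Cremona transformation of $\lP^4$ which blows up a model of a general K3 surface of degree $12$ and then blows down to a model of its Fourier--Mukai partner.

Let $R$ and $\hR$ be non-isomorphic projective K3 surfaces. We say that a Cremona transformation $f$ of $\lP^n$ \emph{realizes} $(R,\hR)$ if $f^{-1}$ and $f$ each contract exactly one irrational hypersurface, and these are birational to $R\times\lP^{n-3}$ and $\hR\times\lP^{n-3}$ respectively. This is a strong condition in any dimension. If the transcendental lattices have equal discriminants and only scalar Hodge endomorphisms, it forces $R$ and $\hR$ to be derived equivalent (\S\ref{subsect:centers}). The converse is one form of a question asked in \cite{HL18}:

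\begin{ques}\label{ques}
Is every pair of non-isomorphic derived equivalent K3 surfaces realized by a Cremona transformation? Which pairs are realized on $\lP^4$?
\end{ques}

Hassett and Lai left open every degree above $12$. Lin and Shinder \cite{LS24,LS25} have since studied the contracted divisors of birational maps systematically. Their further examples on $\lP^4$ come from genus one curves of degree five, and so involve elliptic surfaces. As far as we know, degree $12$ is still the only case of Picard number one in the literature. The same is true of the related problem of L-equivalence of K3 surfaces \cite{KS18}, where degree $12$ is treated in \cite{HL18,IMOU20} and some families of higher Picard number in \cite{KS18,SZ20}.

Recall that the partners of a K3 surface $R$ with $\Pic R=\Z H$ and $H^2=2d$ are the moduli spaces of sheaves $M(r,H,s)$ with $rs=d$, $\gcd(r,s)=1$ and $1\leq r\leq s$. They are pairwise non-isomorphic, and $M(1,H,d)=R$ \cite{HLOY03}. We realize the following pairs.
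\begin{enumerate}
\item A very general K3 surface of degree $20$ or $42$ and its unique nontrivial partner, on $\lP^4$ (Theorem~\ref{thm:P4}). Consequently $([R]-[\hR])\lL=0$ in the Grothendieck ring, for all K3 surfaces of Picard number one in these degrees (Theorem~\ref{thm:L}).
\item Every K3 surface of Picard number one and degree $8k-4$, $k\geq2$, and its partner $M(2,H,2k-1)$, on $\lP^{4k-1}$ (Theorem~\ref{thm:pfaff}). This covers the degrees $12,20,28,36,44,\ldots$. The transformation is explicit, and it contracts a single hypersurface in each direction.
\item Every elliptic K3 surface of Picard number at least three and \emph{any} nontrivial partner, provided at most one prime divides $D^2/2$ for all divisors $D$ (Theorem~\ref{thm:elliptic}). This includes all K3 surfaces of Picard number at least five that contain a smooth rational curve.
\end{enumerate}
We do not settle Question~\ref{ques} in full. In Picard number one, our methods do not reach the partners $M(r,H,s)$ with $3\leq r<s$ other than $M(3,H,7)$.

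The first result rests on the computer-aided rationality constructions of Russo and Staglian\`o \cite{RS23} for cubic fourfolds, and of Hoff and Staglian\`o \cite{HS20} for Gushel--Mukai fourfolds. Each of them involves one K3 surface. We conjugate the construction by an automorphism of $\C$ to get a second parametrization of the same fourfold, which involves the partner. This was suggested by the fact that a general cubic of discriminant $42$ has two associated K3 surfaces \cite{Has00,Bra21}. The other two results use no machine computation.

Section~\ref{sect:setup} relates contracted divisors to Hodge structures. The three constructions occupy Sections~\ref{sect:P4}, \ref{sect:pfaff} and \ref{sect:elliptic}, which are independent of each other. Section~\ref{sect:Groth} contains the application to the Grothendieck ring.

\section{Exceptional divisors of birational maps}\label{sect:setup}
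\subsection{Conventions}
Let $f:X\dto Y$ be a birational map of smooth complex projective varieties. We identify prime divisors with valuations of the common function field. Then the set $\Ex(f)$ of divisors contracted by $f$ consists of the prime divisors of $X$ which are not divisors of $Y$. If $X$ and $Y$ have the same Picard number, then $\Ex(f)$ and $\Ex(f^{-1})$ have the same cardinality.

Write $\Ex^*(f)\subset\Ex(f)$ for the subset of irrational divisors. We call $f$ \emph{neutral} if $\Ex^*(f)$ and $\Ex^*(f^{-1})$ are empty. Composing a map with a neutral map changes neither of these two sets. A fourfold $X$ is \emph{built from} a minimal non-ruled surface $R$ if there is a birational map $\varrho:\lP^4\dto X$ such that $\Ex^*(\varrho)=\emptyset$ and $\Ex^*(\varrho^{-1})$ consists of one divisor, birational to $R\times\lP^1$.

For a surface or a fourfold $X$, let $T(X)$ be the orthogonal complement of the Hodge classes in the middle integral cohomology modulo torsion. The twist $T(-1)$ shifts the weight by two and changes the sign of the form. The Mukai pairing is $(r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's$.

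\subsection{Centers and transcendental lattices}\label{subsect:centers}
By \cite{AKMW02}, $f$ is a composition of blowups ($\epsilon_i=1$) and blowdowns ($\epsilon_i=-1$) with smooth projective centers $Z_i$ of codimension $c_i\geq2$. Following each valuation through the factorization gives
\begin{equation}\label{eq:c}
\sum_{D\in\Ex(f^{-1})}[D]-\sum_{D\in\Ex(f)}[D]=\sum_i\epsilon_i[Z_i\times\lP^{c_i-1}]
\end{equation}
in the free abelian group on birational classes. This is the motivic invariant of \cite{LS24}. In dimension four, each center $Z_i$ is stably birational to a variety $\bar Z_i$ which is a point, a smooth curve of positive genus, or a minimal non-ruled surface. It is unique up to isomorphism.

The next lemma is a standard cancellation argument; compare \cite{Efi18}.

\begin{lemma}\label{lem:cancel}
Let $T,T',P$ be torsion-free polarizable integral Hodge structures with $T\oplus P\simeq T'\oplus P$. Then $T_\Q\simeq T'_\Q$. If $\End(T)=\Z$, there is an isomorphism $T\simeq T'$, and it is an isometry for any two polarizations with equal discriminants.
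\end{lemma}
\begin{proof}
The first claim follows from semisimplicity. If $\End(T)=\Z$, then $\Hom(T,T')$ is infinite cyclic, with generator $\psi$ say. Tensor all groups of morphisms with $\Z_p$ and split idempotents. The endomorphism rings are now finite $\Z_p$-algebras, so the Krull--Schmidt theorem holds and $P$ may be cancelled. Hence $\psi\otimes\Z_p$ is invertible for all $p$, and $\psi$ is an isomorphism. Two polarizations of $T$ differ by a positive rational factor, which is $1$ when the discriminants agree.
\end{proof}

\noindent{\bf Remark.} In any dimension, consider $H^4(X,\Z)$ modulo torsion and Hodge classes. Blowing up $Z$ adds a summand, namely $H^2(Z,\Z)(-1)$ modulo torsion and Hodge classes, which depends only on the stable birational class of $Z$. If $(R,\hR)$ is realized, then (\ref{eq:c}) gives $T(R)^\vee\oplus P\simeq T(\hR)^\vee\oplus P$ for some $P$. When $\End T(R)=\Z$ and the discriminants agree, Lemma~\ref{lem:cancel} and \cite{Orl97} show that $R$ and $\hR$ are derived equivalent.

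\begin{lemma}\label{lem:built}
Let $X$ be a smooth projective fourfold with $h^{3,1}(X)=1$. Let $\varrho:\lP^4\dto X$ be a birational map such that $\Ex^*(\varrho)$ is empty and $\Ex^*(\varrho^{-1})$ has at most one element.
\begin{enumerate}
\item The map $\varrho$ exhibits $X$ as built from a surface $R$, and $T(X)_\Q\simeq T(R)(-1)_\Q$.
\item If $\End T(X)=\Z$ or $\End T(R)=\Z$, then $T(X)$ and $T(R)(-1)$ are Hodge isometric.
\item If $T(X)$ has rank $21$, then $R$ is a K3 surface of Picard number one.
\end{enumerate}
\end{lemma}
\begin{proof}
Blowing up $Z_i$ adds the orthogonal summand $T(\bar Z_i)(-1)$ to the transcendental lattice if $\bar Z_i$ is a surface, and adds nothing otherwise. As $T(X)\neq0$, the terms of (\ref{eq:c}) with $\dim\bar Z_i=2$ do not all cancel. The left side has at most one irrational term. So there is such a term, it equals $[R\times\lP^1]$ for some surface $R=\bar Z_i$, and the other surfaces $\bar Z_j$ cancel in pairs. We get a Hodge isometry $T(X)\oplus P\simeq T(R)(-1)\oplus P$. In particular $T(X)$ and $T(R)(-1)$ have equal discriminants, and Lemma~\ref{lem:cancel} gives (1) and (2).

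In (3) we have $p_g(R)=1$ and $b_2(R)\geq22$. Noether's formula reads $b_2(R)=22-8q(R)-K_R^2$, and $K_R^2\geq0$. Thus $q(R)=K_R^2=0$ and the Picard number is one. Then $K_R$ is numerically trivial and effective, hence trivial.
\end{proof}

\section{Transformations of $\lP^4$ in degrees $20$ and $42$}\label{sect:P4}
The moduli space of polarized K3 surfaces of degree $2d$ is an irreducible variety defined over $\bar\Q$. Call a surface \emph{generic} if its moduli point lies in no proper closed subvariety defined over $\bar\Q$. A very general surface is generic, and any two generic surfaces are conjugate under ${\rm Aut}(\C/\bar\Q)$.

\begin{thm}\label{thm:P4}
Let $R$ be a generic K3 surface of degree $20$ or $42$, and let $\hR$ be its nontrivial Fourier--Mukai partner. Then $(R,\hR)$ is realized by a Cremona transformation of $\lP^4$.
\end{thm}

Let $\mathcal{M}_{42}$ be the family of smooth cubic fourfolds of discriminant $42$ \cite{Has00}. Let $\mathcal{M}_{20}$ be the family of smooth ordinary Gushel--Mukai fourfolds of discriminant $20$ \cite{DIM15,HS20}. Their members have $h^{3,1}=1$. For very general $X\in\mathcal{M}_{2d}$ the lattice $T(X)$ has rank $21$ and discriminant $2d$, and the period map from $\mathcal{M}_{2d}$ to the corresponding $19$-dimensional period space is dominant. We need two further properties.

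\begin{prop}\label{prop:AB}
Let $2d=20$ or $42$.
\begin{itemize}
\item[(A)] A general $X\in\mathcal{M}_{2d}$ admits a map $\varrho:\lP^4\dto X$ as in Lemma~\ref{lem:built}.
\item[(B)] Let $X_1,X_2$ be smooth cubic fourfolds if $2d=42$, or smooth ordinary Gushel--Mukai fourfolds if $2d=20$. If $T(X_1)$ and $T(X_2)$ are Hodge isometric, of rank $21$ and discriminant $2d$, then there is a neutral map $X_1\dto X_2$.
\end{itemize}
\end{prop}

\subsection{Cubic fourfolds}
We prove Proposition~\ref{prop:AB} for $2d=42$.

Russo and Staglian\`o \cite[Introduction and \S4]{RS23} show that a general $X\in\mathcal{M}_{42}$ contains a rational surface $S$ of degree $9$ with five nodes, and that there is a diagram
\[
X\longleftarrow\Bl_SX\dto W'\longrightarrow W.
\]
Here the middle arrow is a flop, the last is an extremal divisorial contraction, and $W=\Gr(2,5)\cap\lP^7$ is the smooth quintic del Pezzo fourfold. Thus $W\dto X$ contracts only the divisor over $S$, which is rational, and $X\dto W$ contracts one divisor. The blowup of $W$ along a suitable plane is the blowup of $\lP^4$ along a twisted cubic \cite{Fuj81}. This gives a neutral map $\lP^4\dto W$ and proves (A).

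In (B), the lattice of Hodge classes of $X_i$ has an orthogonal basis $h^2,w$ with squares $3$ and $14$, where $h$ is the hyperplane class \cite[\S3.2]{Has00}. An isometry of its discriminant group $\Z/42$ is multiplication by one of the four square roots of $1$. All four are induced by the maps $(h^2,w)\mapsto(\pm h^2,\pm w)$. Hence the given isometry extends to a Hodge isometry of the unimodular lattices $H^4(X_i,\Z)$ sending $h^2$ to $\pm h^2$. By the Torelli theorem \cite{Voi86}, $X_1\simeq X_2$. \qed

\subsection{Gushel--Mukai fourfolds: the parametrization}
We prove (A) for $2d=20$.

Hoff and Staglian\`o \cite[\S\S2--3]{HS20} construct an irreducible family of pairs $S\subset X$ dominating $\mathcal{M}_{20}$, in which $S$ is a smooth rational surface of degree $9$ cut out by quadrics. For a general pair, the cubics singular along $S$ define a birational map $\psi:X\dto\lP^4$. The same holds for the explicit pair from which their family is obtained by deformation. For that pair they also show that $\psi^{-1}$ is given by forms of degree $9$, and that the quadrics through $S$ correspond to quintics in $\lP^4$.

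Put $X'=\Bl_SX$, with hyperplane class $h$ and exceptional divisor $E$. We claim that $\lP^4\dto X'$ contracts no hypersurface.

Consider first the explicit pair, and let $\ell\subset X'$ be the image of a general line. The system $|-K_{X'}|=|2h-E|$ is base point free and corresponds to quintics, so $-K_{X'}\cdot\ell\leq5$. On the other hand $-K_{X'}\cdot\ell-5$ is the degree of the ramification divisor of $\lP^4\dto X'$. This divisor is therefore zero, and the map embeds in $X'$ an open set $\Omega\subset\lP^4$ whose complement has codimension at least two. We have $(3h-2E)\cdot\ell=2\cdot5-9=1$. Hence $H^0(X',3h-2E)$ injects into the five-dimensional space $H^0(\Omega,\fO(1))$.

Now deform this pair along a curve to general pairs $S_t\subset X_t$. The five-dimensional spaces of sections defining $\psi_t$ must specialize to the whole of $H^0(\Omega,\fO(1))$. The curve $\ell$ has normal bundle $\fO(1)^3$, so it deforms to curves $\ell_t\subset X'_t$. For small $t$, the map $\psi_t$ is defined and \'etale along $\ell_t$ and sends it onto a line. Since $\psi_t$ is birational, its inverse is an open immersion near that line. Every hypersurface meets the line, and the claim follows for general pairs.

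So $\psi^{-1}:\lP^4\dto X$ contracts at most the rational divisor $E$. Both fourfolds have Picard number one, hence $\psi$ contracts at most one divisor. \qed

\subsection{Gushel--Mukai fourfolds: duality}
We prove (B) for $2d=20$. The birational maps are those of Debarre and Kuznetsov, and our task is to check that they are neutral. We use the following facts. The first two are from \cite[\S\S3--4 and Appendix~B]{DK18}. The third combines \cite{DK19}, the Torelli theorem for double EPW sextics and \cite{OG08}; see the survey \cite{Deb20}.
\begin{enumerate}
\item[(i)] Smooth ordinary Gushel--Mukai fourfolds $X(A,V_5)\subset\Gr(2,V_5)$ correspond to pairs consisting of a Lagrangian $A\subset\bigwedge^3V_6$ without decomposable vectors and a hyperplane $V_5\subset V_6$ with $\dim(A\cap\bigwedge^3V_5)=1$. The points $V_1\in\lP(V_6)$ with $A\cap(V_1\wedge\bigwedge^2V_6)\neq0$ form a sextic hypersurface $Y_A$. The locus $Y_A^1$ where this intersection has dimension one is the complement in $Y_A$ of an integral surface of degree $40$. Each $V_1\in Y_A^1$ gives a dual fourfold $X(A^\perp,V_1^\perp)$.
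\item[(ii)] Suppose $V_1\in Y_A^1\cap\lP(V_5)$ and $A\cap(V_1\wedge\bigwedge^2V_5)=0$. The last condition is self-dual and excludes one point of $\lP(V_5)$. Then $X(A,V_5)\cap\lP(V_1\wedge V_5)$ is a conic of rank two. Projection from it is a map of degree two onto the quadric $Q=\Gr(2,V_5/V_1)$. The same holds for $X(A^\perp,V_1^\perp)$ and $\Gr(2,V_1^\perp/V_5^\perp)=Q$, and the two fourfolds are birational over $Q$.
\item[(iii)] If the vanishing lattices $H^4(\Gr(2,V_5),\Z)^\perp\subset H^4(X,\Z)$ of two such fourfolds are Hodge isometric, then their Lagrangians are isomorphic or dual.
\end{enumerate}

\begin{lemma}\label{lem:neutral}
Two smooth ordinary Gushel--Mukai fourfolds with isomorphic or dual Lagrangians are related by a neutral map.
\end{lemma}
\begin{proof}
In the situation of (ii), blow up one line of the conic and then the strict transform of the other. We obtain a smooth fourfold $\widetilde X$ with two rational exceptional divisors $E_1,E_2$, on which the ideal of the conic becomes $\fO(-E_1-E_2)$. So $\widetilde X\to Q$ is a morphism, and $K_{\widetilde X}=-2(h-E_1-E_2)$ is the pullback of $\fO_Q(-2)$. Do the same on the dual side. The birational map over $Q$ between the two smooth models is crepant, hence an isomorphism in codimension one. Thus the map in (ii) is neutral.

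Given $X(A,V_5)$ and $X(A,V_5')$, choose $\lP^3\subset\lP(V_5\cap V_5')$. The intersection $Y_A\cap\lP^3$ is $\lP^3$ or a sextic surface, so it is not contained in an integral surface of degree $40$. Hence some $V_1$ satisfies (ii) for both $V_5$ and $V_5'$, and both fourfolds have neutral maps to $X(A^\perp,V_1^\perp)$. The same argument connects all fourfolds with Lagrangian $A^\perp$.
\end{proof}

In (B), the lattice of Hodge classes of $X_i$ has a basis $e_1,e_2,e_3$ with Gram matrix
\[
\begin{pmatrix}2&0&1\\0&2&1\\1&1&6\end{pmatrix},
\]
where $e_1,e_2$ span the classes from the Grassmannian \cite[\S6]{DIM15}. Its discriminant group is $\Z/20$, whose isometries are among $\pm1,\pm11$. The exchange of $e_1$ and $e_2$ is the reflection $x\mapsto x-(x\cdot e)e/2$ in $e=e_1-e_2$. It adds the element $e/2$ of order two to a generator of $\Z/20$, so it acts by $11$. Therefore the given isometry extends to a Hodge isometry of the lattices $H^4(X_i,\Z)$ preserving $\langle e_1,e_2\rangle$. Now apply (iii) and Lemma~\ref{lem:neutral}. \qed

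\subsection{Proof of Theorem~\ref{thm:P4}}
The periods of non-generic K3 surfaces of degree $2d$ form a set of measure zero. So for very general $X\in\mathcal{M}_{2d}$ we have $\End T(X)=\Z$, and every K3 surface $R$ with $T(R)(-1)$ Hodge isometric to $T(X)$ is generic of degree $2d$. By (A) and Lemma~\ref{lem:built}, $X$ is built from one such surface $R$, by means of a map $\varrho$.

The partner $\hR$ has the same transcendental lattice, so it is generic too. Choose $\sigma\in{\rm Aut}(\C/\bar\Q)$ with $R^\sigma\simeq\hR$. Being built from a surface is an algebraic property, so $X^\sigma$ is built from $\hR$. Lemma~\ref{lem:built} gives Hodge isometries
\[
T(X^\sigma)\simeq T(\hR)(-1)\simeq T(R)(-1)\simeq T(X).
\]
By (B) there is a neutral map $X^\sigma\dto X$. Hence $X$ itself is built from $\hR$, by means of a map $\hat\varrho$.

Write $\Ex^*(\varrho^{-1})=\{D\}$ and $\Ex^*(\hat\varrho^{-1})=\{\hat D\}$. These divisors are distinct, because $R$ and $\hR$ are not stably birational. The irrational divisors of the source of $\varrho$ are those of $X$ other than $D$. The irrational divisors of the source of $\hat\varrho$ are those of $X$ other than $\hat D$. Thus $f=\hat\varrho^{-1}\circ\varrho$ has $\Ex^*(f^{-1})=\{D\}$ and $\Ex^*(f)=\{\hat D\}$, so it realizes $(R,\hR)$. Conjugating $f$ gives the theorem for every generic surface. \qed

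\section{Pfaffian transformations in infinitely many degrees}\label{sect:pfaff}
Fix $k\geq2$ and put $s=2k-1$ and $g=4k-1$. Let $R$ be a K3 surface with $\Pic R=\Z H$ and $H^2=4s$, and let $\hR=M(2,H,s)$. Then $\hR\not\simeq R$, and $\Pic\hR=\Z\hH$ with $\hH$ ample and $\hH^2=4s$. The polarizations embed the surfaces in the $g$-dimensional projective spaces
\[
\lP=\lP\big(H^0(R,H)^\vee\big),\qquad\hat\lP=\lP\big(H^0(\hR,\hH)^\vee\big).
\]

\begin{thm}\label{thm:pfaff}
There is a birational map $f:\lP\dto\hat\lP$ such that:
\begin{enumerate}
\item $f$ and $f^{-1}$ are given by forms of degree $2k^2-1$;
\item $f$ restricts to an isomorphism $\lP\setminus D\simeq\hat\lP\setminus\hat D$, where $D$ and $\hat D$ are irreducible hypersurfaces of degree $2k(k+1)$;
\item $f$ induces an isomorphism in codimension one $\Bl_R\lP\dto\Bl_{\hR}\hat\lP$, which takes $D$ to the exceptional divisor over $\hR$, and the exceptional divisor over $R$ to $\hat D$.
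\end{enumerate}
In particular, $f$ realizes $(R,\hR)$.
\end{thm}

We regard the points of $\lP$ as complexes on $R$. This viewpoint comes from the work on flips of secant varieties by Thaddeus \cite{Tha94} for curves, and by Arcara--Bertram \cite{AB13} and Martinez \cite{Mar17} for surfaces. We shall not need the flips themselves, because the Fourier--Mukai transform gives $f$ directly.

\subsection{The universal bundle}
As $s$ is odd, there is a universal bundle $\cE$ of rank two on $R\times\hR$, and it is the kernel of a derived equivalence \cite{Muk87,Muk99}. For $x\in R$, the bundle $\cE_x$ on $\hR$ is simple and has a primitive isotropic Mukai vector. Its first Chern class is an odd multiple of $\hH$, since otherwise a twist of $\cE_x$ would have Mukai vector $(2,0,0)$. After twisting $\cE$ we may assume
\[
\det\cE=\fO(H)\boxtimes\fO(\hH),\qquad v(\cE_x)=(2,\hH,s).
\]
From now on the roles of $R$ and $\hR$ are symmetric.

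The following properties are well known.

\begin{lemma}\label{lem:bundle}
Let $F$ be a simple bundle on $R$ with $v(F)=(2,H,s)$. Then $h^0(F)=2k+1$ and $h^1(F)=h^2(F)=0$. If $u,u'\in H^0(F)$ are linearly independent, then $u\wedge u'\neq0$ in $H^0(R,H)$.
\end{lemma}
\begin{proof}
A nonzero map $\fO(H)\to F$ would dualize to a nonzero map $F\to\fO$, giving an endomorphism $F\to\fO\to\fO(H)\to F$ of rank one. So $F$ is slope stable and $h^2(F)=0$. Every rank one subsheaf of $F$ has $h^0\leq1$, which gives the last claim.

Suppose $h^1(F)\neq0$, and let $0\to\fO\to G\to F\to0$ be a nonsplit extension. A saturated destabilizing subsheaf of $G$ is locally free of rank at most two, with $c_1\geq H$. By stability of $F$ it would map isomorphically onto $F$. So $G$ is stable, while $v(G)^2=4s-6(s+1)<-2$. This is impossible. Hence $h^0(F)=\chi(F)=s+2$.
\end{proof}

Let $p$ and $q$ be the projections of $R\times\hR$ to $R$ and $\hR$. Define equivalences
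\[
\Psi(A)=Rq_*(\cE\otimes p^*A)(-\hH)[1],\qquad\hat\Psi(B)=Rp_*(\cE\otimes q^*B)(-H)[1].
\]
The inverse of an equivalence with kernel $\mathcal K$ has kernel $\mathcal K^\vee[2]$. Since $\cE^\vee=\cE(-H,-\hH)$, the functors $\Psi$ and $\hat\Psi$ are mutually inverse.

By Lemma~\ref{lem:bundle}, $W=q_*\cE$ is a bundle of rank $2k+1$. Each $\xi\in H^0(R,H)^\vee$ defines a skew-symmetric map
\[
\omega_\xi:W\to W^\vee(\hH),\qquad\omega_\xi(u,u')=\xi(u\wedge u').
\]
Let $\cD\subset\lP\times\hR$ be the locus where $\omega$ has corank at least three, with the scheme structure given by the Pfaffians of size $2k$. Let $\pi:\lP\times\hR\to\lP$ be the projection. Put $D=\pi(\cD)$ and $U=\lP\setminus D$. Define $\hat D$ and $\hat U$ symmetrically.

\begin{lemma}\label{lem:D}
The scheme $\cD$ is integral of dimension $g-1$. In particular $U\neq\emptyset$.
\end{lemma}
\begin{proof}
Fix $y\in\hR$. Suppose that $\omega_\xi(y)$ has kernel $K\subset H^0(\cE_y)$ of dimension $j\geq3$. Tangent vectors at $\xi$ to the locus of corank $j$ in $\lP$ annihilate the image of $\bigwedge^2K\to H^0(R,H)$. By Lemma~\ref{lem:bundle}, the kernel of this map meets the cone over $\Gr(2,K)$ only at the origin, so the image has dimension at least $2j-3$. Hence the locus of corank at least five has codimension at least seven in $\lP$. For $j=3$ the map is injective, which says that the fiber $\cD_y$ is smooth of codimension three at $\xi$.

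The generic Pfaffian locus is a cone of codimension three. It follows that $\cD_y$ and $\cD$ are nonempty of pure codimension three. By \cite{BE77} they are Cohen--Macaulay, and $\fO_{\cD_y}$ has a resolution of length three by sums of line bundles on $\lP$. The resolution gives $h^0(\fO_{\cD_y})=1$. Thus $\cD_y$ is connected and, by Serre's criterion, normal. So every fiber is irreducible of dimension $g-3$, and $\cD$ is irreducible. It is Cohen--Macaulay and generically smooth, hence reduced.
\end{proof}

\subsection{Construction of the map}
By Serre duality, $\xi$ is a morphism $\fO\to\fO(-H)[2]$ in $D^b(R)$. Its cone $A_\xi$ has cohomology sheaves $\fO(-H)$ in degree $-2$ and $\fO$ in degree $-1$. Conversely, every complex with just these cohomology sheaves is isomorphic to some $A_\xi$, with $\xi$ unique up to a nonzero scalar. It is indecomposable exactly when $\xi\neq0$. Define the complexes $\hat A_{\hat\xi}$ on $\hR$ in the same way.

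Relative duality gives $\Psi(\fO(-H)[2])=W^\vee[1]$, and $\Psi(\xi)$ is induced by $\omega_\xi$. Therefore
\begin{equation}\label{eq:cone}
\Psi(A_\xi)=\big[\,W(-\hH)\xrightarrow{\ \omega_\xi\ }W^\vee\,\big],
\end{equation}
placed in degrees $-2$ and $-1$.

\begin{lemma}\label{lem:U}
There is a bijection $f:U\to\hat U$ such that $\Psi(A_\xi)\simeq\hat A_{f(\xi)}$. Moreover
\[
\det W=\fO(k\hH),\qquad\chi(W)=2k^2+2,\qquad\chi(W^\vee(\hH))=2k^2+4k.
\]
\end{lemma}
\begin{proof}
For $\xi\in U$ the map $\omega_\xi$ has corank one everywhere. Its kernel is a line bundle $\fO(a\hH)$, and by skew-symmetry its cokernel is $\fO((1-a)\hH)$. So $\Psi(A_\xi)$ has rank zero and first Chern class $(2a-1)\hH$. Since $\Psi$ preserves the Mukai pairing, $(2a-1)^2=1$. If $a=1$, the complex (\ref{eq:cone}) splits, because $\Ext^2(\fO(-\hH),\fO)=0$. But $A_\xi$ is indecomposable. Hence $a=0$, and $\Psi(A_\xi)\simeq\hat A_{\hat\xi}$, where $\hat\xi\neq0$ is the class of
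\begin{equation}\label{eq:four}
0\to\fO\to W\xrightarrow{\ \omega_\xi\ }W^\vee(\hH)\to\fO(\hH)\to0
\end{equation}
in $\Ext^2(\fO(\hH),\fO)=H^0(\hR,\hH)^\vee$. Put $f(\xi)=\hat\xi$. Since $\hat\Psi(\hat A_{\hat\xi})\simeq A_\xi$, the skew-symmetric map on $R$ attached to $\hat\xi$ has a line bundle as cokernel. So $\hat\xi\in\hat U$, and the symmetric construction inverts $f$.

The bundle $W/\fO$ has rank $2k$ and a nondegenerate form with values in $\fO(\hH)$, whence $\det W=\fO(k\hH)$. As $W$ is the image of $\fO_R$ under an equivalence, $v(W)^2=-2$. This gives $v(W)=(2k+1,\,k\hH,\,2k^2-2k+1)$ and so $\chi(W)=2k^2+2$. The last formula follows from (\ref{eq:four}) and $\chi(\fO(\hH))=4k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pfaff}}
Write $(m)$ for the twist by $\fO_\lP(m)$. By Lemmas~\ref{lem:D} and \ref{lem:U}, the Buchsbaum--Eisenbud resolution \cite{BE77} on $\lP\times\hR$ takes the form
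\begin{equation}\label{eq:BE}
0\to\fO(-2k-1)\to W(-k-1)\xrightarrow{\ \omega\ }W^\vee(\hH)(-k)\to I_\cD(\hH)\to0.
\end{equation}
The degree of the cycle $\pi_*[\cD]$ is the first Chern class of $R\pi_*\fO_\cD(\hH)$. By (\ref{eq:BE}) it equals
\[
k(2k^2+4k)-(k+1)(2k^2+2)+2(2k+1)=2k(k+1).
\]
So $D$ is an irreducible hypersurface. If $\delta$ is its degree and $e$ is the degree of $\cD\to D$, then
\begin{equation}\label{eq:edelta}
e\delta=2k(k+1).
\end{equation}

\emph{The degree of $f$.} The sequence (\ref{eq:BE}) gives a connecting homomorphism
\[
\theta:\pi_*I_\cD(\hH)\to R^2\pi_*\fO(-2k-1)\simeq\fO_\lP(-2k-1).
\]
Let $\Delta$ be an equation of $D$. It lies in $I_\cD$, because $\cD$ is reduced. Thus $u\mapsto\theta(\Delta u)$ is a linear map
\begin{equation}\label{eq:forms}
H^0(\hR,\hH)\to H^0\big(\lP,\fO(\delta-2k-1)\big).
\end{equation}
Over $\xi\in U$ the sequence (\ref{eq:BE}) restricts to (\ref{eq:four}). So the forms (\ref{eq:forms}) have no common zero on $U$, and they define $f$ there. By symmetry, $f:U\to\hat U$ is an isomorphism of varieties. The only possible common factor of the forms is a power of $\Delta$, and their degree is less than $\delta$. Hence they have no common factor, and $f$ has degree $n=\delta-2k-1$.

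\emph{The image of $D$.} Let $\xi\in D$ be general. Its fiber in $\cD$ consists of $e$ reduced points $y_1,\ldots,y_e\in\hR$. Near $\xi$, the evaluation map
\[
H^0(\hR,\hH)\otimes\fO_D\to\pi_*\fO_\cD(\hH)
\]
is a map of bundles on $D$ of constant rank. So any $u\in H^0(\hR,\hH)$ vanishing at $y_1,\ldots,y_e$ is the value at $\xi$ of a local section $\tilde u$ of $\pi_*I_\cD(\hH)\subset H^0(\hR,\hH)\otimes\fO_\lP$. Since $\theta(\Delta\tilde u)=\Delta\theta(\tilde u)$ vanishes at $\xi$, the functional $f(\xi)$ kills $u$. In other words, $f(\xi)$ lies in the span of $y_1,\ldots,y_e$. The closure $Z$ of $f(D)$ is therefore contained in the variety swept out by the spans of $e$ points of $\hR$. This has dimension at most $3e-1$, so
\begin{equation}\label{eq:codim}
\operatorname{codim}Z\geq4k-3e.
\end{equation}

\emph{The discrepancy of $D$.} The ramification divisor of $f$ is $aD$, where $a$ is the discrepancy of $D$ as a divisor over $\hat\lP$. Its degree is $(g+1)(n-1)$. By (\ref{eq:edelta}),
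\[
a=\frac{4k(\delta-2k-2)}{\delta}=4k-4e.
\]
A divisor over a smooth variety with center $Z$ has discrepancy at least $\operatorname{codim}Z-1$, and equality holds only for the divisor obtained by blowing up the generic point of $Z$. With (\ref{eq:codim}) we find
\[
4k-4e\geq\operatorname{codim}Z-1\geq4k-3e-1.
\]
Hence $e=1$ and both inequalities are equalities. So $Z=\hR$, and $D$ is the exceptional divisor of $\Bl_{\hR}\hat\lP$. Also $\delta=2k(k+1)$ and $n=2k^2-1$.

The same statements hold for $f^{-1}$. Thus the two blowups have the same prime divisors: those meeting $U\simeq\hat U$, together with $D$ and $\hat D$. \qed

\section{Elliptic K3 surfaces}\label{sect:elliptic}
Let $R\to\lP^1$ be a genus one fibration on a projective K3 surface, not necessarily with a section. Such a fibration exists whenever the Picard number is at least five. Let $F$ be the class of a fiber, and put
\[
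m=\gcd\{D\cdot F:D\in\NS(R)\},\qquad\nu=\gcd\{D^2/2:D\in\NS(R)\}.
\]
Let $C$ be the generic fiber, a curve over $K=\C(t)$. For $k$ prime to $m$, the minimal model $J^k(R)$ of $\Pic^k(C)$ is a K3 surface derived equivalent to $R$. More precisely, if $a>0$ and $\gcd(k,am)=1$, then $J^k(R)$ is a fine moduli space of stable sheaves with Mukai vector $(0,aF,k)$, and the universal sheaf gives an equivalence \cite{Bri98}.

\begin{thm}\label{thm:elliptic}
Let $\hR\not\simeq R$ be derived equivalent to $R$. Then $(R,\hR)$ is realized by a Cremona transformation in each of the following cases:
\begin{enumerate}
\item $\hR\simeq J^k(R)$ for some $k$ prime to $m$;
\item $R$ has Picard number at least three, and $\nu$ has at most one prime factor.
\end{enumerate}
\end{thm}

\subsection{Curves of genus one}
The map below is of the kind introduced by Polishchuk \cite{Pol98}. What we need is a description of its exceptional divisors over $K$. The case $r=k=2$ of the proof is the quadro-cubic transformation used in \cite{LS24}.

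\begin{prop}\label{prop:curve}
Let $k$ be prime to $m$ and let $J=\Pic^k(C)$. For some $N$ there are hypersurfaces $D_1,D_2\subset\lP^N_K$ with isomorphic complements, which are birational over $K$ to $C\times\lP^{N-2}$ and $J\times\lP^{N-2}$ respectively.
\end{prop}
\begin{proof}
Adding a multiple of $m$ to $k$, we may assume $k\geq2$. Choose $r\geq2$ with $m\mid rk+1$, and a line bundle $L$ on $C$ of degree $rk+1$. Over $\bar K$ there is a unique stable bundle $E$ of rank $r$ and determinant $L$ \cite{Ati57}. It descends to $K$, as ${\rm Br}(K)=0$. Since $\gcd(k,m)=1$, there is also a Poincar\'e bundle on $C\times J$. All constructions below are thus defined over $K$, and we check their properties on geometric points.

The spaces
\[
P_1=\lP\Hom(\fO^{r-1},E),\qquad P_2=\lP\Ext^1(L,\fO^{r-1})
\]
both have dimension $N=(r-1)(rk+1)-1$. Let $U_1\subset P_1$ consist of the fiberwise injective maps. Let $U_2\subset P_2$ consist of the extensions $\eta$ whose middle term $E_\eta$ is stable. Both sets parametrize exact sequences
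\[
0\to\fO^{r-1}\to E\to L\to0
\]
up to scalar automorphisms of $E$ and $L$. The natural morphism $U_1\to U_2$ is therefore bijective, hence an isomorphism. Put $D_i=P_i\setminus U_i$.

The set $D_1$ is the image of
\[
I_1=\{(x,u,\tau)\in C\times\lP^{r-2}\times P_1:\ \tau(u)\text{ vanishes at }x\}.
\]
For any $x,x'\in C$, the bundle $E(-x-x')$ is stable of positive degree, so $H^0(E)$ surjects onto $E|_{x+x'}$. Hence $I_1$ is the projectivization of a vector bundle on $C\times\lP^{r-2}$, and has dimension $N-1$. Fix $(x,u)$. A general $\tau$ in its fiber has a one-dimensional kernel at $x$. For each $x'\neq x$, failure of injectivity at $x'$ has codimension two in that fiber, so a general $\tau$ is injective at all $x'\neq x$. Thus $I_1\to D_1$ is birational.

Next we claim that $\eta\in D_2$ if and only if $\Hom(E_\eta,Q)\neq0$ for some $Q\in J$. A stable bundle of slope $k+1/r$ has no nonzero map to $Q$. If $E_\eta$ is not stable, it has a stable quotient of rank less than $r$ and slope less than $k+1/r$, hence of slope at most $k$. If that slope is $k$, the quotient is a line bundle \cite{Ati57}. If it is smaller, the quotient maps nontrivially to every $Q$, by Riemann--Roch. This proves the claim.

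Since $\Hom(L,Q)=0$, the set $D_2$ is therefore the image of
\[
I_2=\{(Q,\sigma,\eta):\ Q\in J,\ \sigma\in\lP\Hom(\fO^{r-1},Q),\ \sigma_*\eta=0\in\Ext^1(L,Q)\}.
\]
Each $\sigma_*$ is surjective, because $\sigma$ has torsion cokernel. So $I_2$ is a tower of two projectivized vector bundles over $J$, of dimension
\[
1+\big((r-1)k-1\big)+\big(N-(r-1)k-1\big)=N-1.
\]
Consider the open subset of $I_2$ where the induced map $E_\eta\to Q$ is surjective with stable kernel $E'$. The slope of $E'$ exceeds $k$, so any map from $E_\eta$ to a line bundle of degree $k$ factors through $Q$. Such a point of $I_2$ is thus the only one above $\eta$. This open subset is nonempty. Indeed, take $E'$ stable of rank $r-1$ and determinant $L\otimes Q^{-1}$. Then $E'\oplus Q$ is globally generated, so $r-1$ general sections present it as an extension of $L$ by $\fO^{r-1}$, necessarily nonsplit. Hence $I_2\to D_2$ is birational.
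\end{proof}

\subsection{Partners as Jacobians}
Meinsma and Shinder \cite{MS24} study when all partners are Jacobians in Picard number two, and show that this can fail. In higher Picard number we argue as follows.

\begin{prop}\label{prop:jac}
Under hypothesis {\rm(2)} of Theorem~\ref{thm:elliptic}, every K3 surface $\hR$ derived equivalent to $R$ is isomorphic to $J^k(R)$ for some $k$ prime to $m$.
\end{prop}
\begin{proof}
By \cite{Orl97} there is an isotropic vector $w=(r,D,s)$ in $\Lambda=\Z\oplus\NS(R)\oplus\Z$ with $w\cdot\Lambda=\Z$, such that $w^\perp/\Z w$ is Hodge isometric to $H^2(\hR,\Z)$. Here $w^\perp$ is taken in the full Mukai lattice. We may move $w$ by Hodge isometries of that lattice. We use the exchange of $r$ and $s$, and the twist by $x\in\NS(R)$:
\[
w\mapsto(r,\,D+rx,\,s(x)),\qquad s(x)=s+D\cdot x+r\,x^2/2.
\]
These moves allow us to assume $rs\neq0$. If a prime $p$ divides $\nu$, it divides all intersection numbers on $R$, so it cannot divide both $r$ and $s$. There is at most one such $p$, and after an exchange we may assume $p\nmid s$.

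Now $s(x)$ is not identically zero modulo any prime $\ell$. This is clear if $\ell\mid\nu$. Suppose it is identically zero modulo some $\ell\nmid\nu$. Then $\ell\mid s$ and $\ell\mid r(x\cdot x')$ for all $x,x'$. If $\ell\mid r$, then $\ell\mid D\cdot x$ for all $x$, contradicting $w\cdot\Lambda=\Z$. If $\ell\nmid r$, then $\ell$ divides all intersection numbers. Then $s(x)\equiv r\,x^2/2$, which gives $\ell\mid\nu$, again a contradiction.

As the Picard number is at least three, there is $y\in\NS(R)$ with $y\cdot F=0$ and $y^2\neq0$. By the Chinese remainder theorem, a twist makes $s$ prime to $ry^2$ and $D\cdot F\neq0$. Further twists by $jy$, $j\in\Z$, leave $D\cdot F$ unchanged. Modulo any prime $\ell$, the polynomial $j\mapsto s(jy)$ takes a nonzero value. Indeed, if $\ell\mid ry^2$ take $j=0$; otherwise $\ell$ is odd and the polynomial has degree two modulo $\ell$. Choose $j$ with $s(jy)$ nonzero and prime to $D\cdot F$. After this twist and an exchange, we have $r\neq0$ and $\gcd(r,D\cdot F)=1$.

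Pick $a>0$ and $k$ with $a(D\cdot F)-kr=1$. Then $\gcd(k,am)=1$, and $u=(0,aF,k)$ satisfies $u^2=0$ and $u\cdot w=1$. So $u$ and $w$ span a hyperbolic plane. Its orthogonal complement is Hodge isometric both to $w^\perp/\Z w$ and to $u^\perp/\Z u\simeq H^2(J^k(R),\Z)$. The Torelli theorem gives $\hR\simeq J^k(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elliptic}}
By Proposition~\ref{prop:jac} it suffices to treat (1). The isomorphism $\lP^N_K\setminus D_2\to\lP^N_K\setminus D_1$ of Proposition~\ref{prop:curve} is a birational self-map of $\lP^N\times\lP^1$ over $\lP^1$. The closures of $D_1$ and $D_2$ are birational to $R\times\lP^{N-2}$ and $\hR\times\lP^{N-2}$. They are not birational to each other, so the map contracts the second and its inverse contracts the first. Any other contracted divisor is a fiber $\lP^N$, which is rational. Finally, conjugate by the map $\lP^N\times\lP^1\dto\lP^{N+1}$ extending the identity of $\mathbb{A}^{N+1}$, which is neutral. \qed

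\section{Relations in the Grothendieck ring}\label{sect:Groth}
Let $\lL$ be the class of the affine line in the Grothendieck ring $K_0({\rm Var}/\C)$. Kuznetsov and Shinder \cite{KS16} conjectured that a power of $\lL$ kills the difference of two derived equivalent K3 surfaces. Theorem~\ref{thm:P4} proves this in two new degrees, with the least possible power.

\begin{thm}\label{thm:L}
Let $R$ be any K3 surface of Picard number one and degree $20$ or $42$, and let $\hR$ be its nontrivial Fourier--Mukai partner. Then
\[
([R]-[\hR])\,\lL=0\qquad\text{and}\qquad[R]\neq[\hR].
\]
\end{thm}
\begin{proof}
The surfaces are not stably birational, so $[R]\neq[\hR]$ by \cite{LL03}.

Suppose first that $R$ is generic, and factor the map of Theorem~\ref{thm:P4} as in \S\ref{subsect:centers}. The blowup formula gives
\[
\sum_i\epsilon_i[Z_i](\lL+\cdots+\lL^{c_i-1})=0.
\]
Up to sign and a polynomial in $\lL$, the $i$-th term equals $\lL[\bar Z_i]$ if $\bar Z_i$ is a surface, and zero if $\bar Z_i$ is a point. If $\bar Z_i$ is a curve, the term is $(\lL+\lL^2)[\bar Z_i]$, whether $Z_i$ is that curve or a surface ruled over it. By (\ref{eq:c}), the curves and surfaces $\bar Z_i$ cancel in pairs, except for one copy each of $R$ and $\hR$, with opposite signs. So $([R]-[\hR])\lL$ is a polynomial in $\lL$. Its Hodge--Deligne polynomial vanishes, hence it is zero.

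Now let $R$ be arbitrary of Picard number one. Choose a polarized deformation over $\C[[t]]$ whose generic point lies in no proper subvariety of the moduli space defined over $\bar\Q$. The relative moduli space $M(2,H,5)$, respectively $M(3,H,7)$, is smooth and projective over $\C[[t]]$ with special fiber $\hR$. The algebraic closure of $\C((t))$ is isomorphic to $\C$ over $\bar\Q$, so the relation holds for the geometric generic fibers. The motivic volume of \cite{NS19} is a ring homomorphism from the Grothendieck ring of this field to $K_0({\rm Var}/\C)$. It preserves $\lL$, and sends the geometric generic fiber of a smooth proper $\C[[t]]$-scheme to the special fiber. Applying it gives the relation for $R$ and $\hR$.
\end{proof}

\end{document}
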